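\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\pmax}{p_{\max}}

\title{On the threshold for $1$-independent percolation in the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that each edge of $\Z^2$ is open with probability at least $p$, and that vertex-disjoint sets of edges behave independently. For which $p$ must there be an infinite open component? This question of Balister and Bollob\'as remains open. We show that $p=0.567$ is not enough, improving the rigorous lower bound $0.555197\ldots$ of Balister, Johnston, Savery and Scott. We also show that $p=0.506$ is not enough for positively associated models. Both bounds come from a checkerboard construction, which we compare with critical bond percolation through an explicit differential inequality.
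\end{abstract}

\section{Introduction}
\subsection{Background}
The Harris--Kesten theorem~\cite{Harris,Kesten} states that if the edges of $\Z^2$ are open independently with probability $p$, then there is almost surely an infinite open component when $p>1/2$, and almost surely none when $p\leq 1/2$. Renormalisation arguments lead instead to \emph{$1$-independent} models, in which only vertex-disjoint sets of edges are required to be independent. Comparison with such models is a standard way of bounding critical probabilities~\cite{BBW,RW}.

By work of Liggett, Schonmann and Stacey~\cite{LSS}, every $1$-independent model on $\Z^2$ whose edge probabilities are close enough to $1$ has an infinite open component. Balister, Bollob\'as and Walters~\cite{BBW} showed that $0.8639$ suffices, and Balister, Johnston, Savery and Scott~\cite{BJSS} reduced this to $0.8457$.

In the other direction, a construction of Newman, recorded in~\cite{BB}, shows that the threshold exceeds $1/2$. Day, Falgas-Ravry and Hancock~\cite{DFH} raised the lower bound to $4-2\sqrt3=0.535898\ldots$. To our knowledge, the best lower bound proved so far is
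\[\frac{35-3\sqrt{33}}{32}=0.555197\ldots,\]
which is also due to Balister, Johnston, Savery and Scott~\cite{BJSS}.

K\"ohler-Schindler and Sulser~\cite{KS} studied the same threshold for positively associated models. They proved that it is at most $0.77$, and they used site percolation on the truncated square lattice to prove that it is strictly greater than $1/2$.

\subsection{Setting of this paper}
A \emph{model} is a probability measure on subsets of $E(\Z^2)$, the edges in the random subset being called \emph{open}. A model \emph{percolates} if it has an infinite open component with positive probability. It is \emph{positively associated} if any two increasing events are non-negatively correlated.

\begin{definition}
A model is \emph{$1$-independent} if, whenever no edge of $F$ shares a vertex with an edge of $F'$, the states of the edges in $F$ are independent of the states of the edges in $F'$. We write $\pmax(\Z^2)$ for the supremum of the $p$ for which some $1$-independent model, with all edge probabilities at least $p$, does not percolate. We write $p_a^+(\Z^2)$ for the same supremum over positively associated $1$-independent models.
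\end{definition}

\begin{problem}[Balister and Bollob\'as~\cite{BB}]\label{problem: main}
Determine $\pmax(\Z^2)$.
\end{problem}

\subsection{Results}
Our main result is a new lower bound for Problem~\ref{problem: main}.

\begin{theorem}\label{theorem: main}
There is a $1$-independent model on $\Z^2$ which does not percolate, and in which every edge is open with probability $0.753^2=0.567009$. In particular,
\[\pmax(\Z^2)>0.567.\]
\end{theorem}

\noindent The same construction gives an explicit form of the lower bound in~\cite{KS}.

\begin{theorem}\label{theorem: associated}
$p_a^+(\Z^2)\geq 0.506$.
\end{theorem}

\begin{remark}\label{remark: scope}
Theorem~\ref{theorem: main} falls short of solving Problem~\ref{problem: main}, and we do not expect it to be tight. Monte Carlo simulations of a different model in~\cite{BJSS} indicate, with very high statistical confidence, that $\pmax(\Z^2)\geq 0.5921$. That bound has not been proved. Our bounds are unconditional, and their proofs need no computer.
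\end{remark}

\noindent The construction gives $\pmax(\Z^2)\geq 9/16=0.5625$ by a direct coupling with critical bond percolation. To go further we compare two kinds of pivotal event, following the enhancement method of Aizenman and Grimmett~\cite{AG}. Most of the work lies in making the constant in this comparison small, for which we rely on planarity.

\subsection{Organisation of the paper}
Section~\ref{section: preliminaries} contains the preliminaries. In Section~\ref{section: construction} we give the construction and derive Theorems~\ref{theorem: main} and~\ref{theorem: associated} from a single non-percolation statement. Section~\ref{section: interpolation} reduces that statement to a differential inequality, which is proved in Section~\ref{section: pivotal}. Some questions are collected in Section~\ref{section: open}.

\subsection{Notions and notation}
A \emph{cell} is a unit square $[i,i+1]\times[j,j+1]$ with $i,j\in\Z$ and $i+j$ even. Every edge of $\Z^2$ is a side of exactly one cell, and every vertex lies on exactly two cells.

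The \emph{cell lattice} $\LL$ is the graph on the cells in which two cells are adjacent if they share a vertex. We draw $\LL$ by joining the centres of adjacent cells with straight segments. It is a rotated and rescaled square lattice, and its edges correspond bijectively to the vertices of $\Z^2$. Throughout, paths are self-avoiding.

\section{Preliminaries}\label{section: preliminaries}
\subsection{Random transversals}
Give each vertex $v\in\Z^2$ a finite set of states, weighted by a probability distribution. For each edge $uv$, specify which states of $u$ are compatible with which states of $v$. Now choose a state at every vertex independently, and open the edges whose ends have compatible states.

The resulting model is $1$-independent, because vertex-disjoint sets of edges depend on disjoint sets of choices. Such models are called vertex-based in~\cite{DFH}. They are the random transversals of weighted $\Z^2$-partite graphs, in the sense of Badakhshian, Falgas-Ravry and Sharifzadeh~\cite[Section 2.2]{BFS}.

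\subsection{Independent percolation}
The only external results used in our proofs are the following.

\begin{theorem}[Harris~\cite{Harris}]\label{theorem: Harris}
\leavevmode
\begin{enumerate}
\item[(i)] If the edges of the square lattice are open independently with probability $1/2$, then almost surely every open component is finite.
\item[(ii)] Any two increasing events in a product of Bernoulli measures are non-negatively correlated.
\end{enumerate}
\end{theorem}

\section{A checkerboard construction}\label{section: construction}
\begin{construction}\label{construction: main}
Fix $s\in[0,1]$. A vertex $v\in\Z^2$ lying on the cells $x$ and $y$ has the three states
\[\{x,y\},\quad\{x\},\quad\{y\},\qquad\text{with weights}\qquad s,\quad\frac{1-s}{2},\quad\frac{1-s}{2}.\]
Choose the states independently. We say that $v$ \emph{uses} the cells in its state, and that $v$ is \emph{double} if it uses both of its cells. A side $uv$ of a cell $x$ is open if and only if both $u$ and $v$ use $x$. We denote the resulting model by $\mu_s$.
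\end{construction}

\begin{proposition}\label{prop: basic}
The model $\mu_s$ is $1$-independent, and each edge is open with probability $\left(\frac{1+s}{2}\right)^2$. The model $\mu_{1/2}$ does not percolate, and hence $\pmax(\Z^2)\geq 9/16$.
\end{proposition}

\begin{proof}
The model is a random transversal, and a vertex uses a given one of its cells with probability $(1+s)/2$. This gives the first assertion.

An open path can pass from one cell to another only at a double vertex. When $s=1/2$, the double vertices form independent bond percolation on $\LL$ with parameter $1/2$. By Theorem~\ref{theorem: Harris}(i), almost surely every open path is confined to finitely many cells.
\end{proof}

There is slack in this argument. If the only vertices using a cell are the two ends of a diagonal, then the cell contains no open edge, yet the comparison with $\LL$ may allow a path to cross it. We shall exploit this to increase $s$.

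\begin{theorem}\label{theorem: nonpercolation}
The model $\mu_{0.506}$ does not percolate.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theorem: main}]
Combine Proposition~\ref{prop: basic} with Theorem~\ref{theorem: nonpercolation}, noting that $(1+0.506)/2=0.753$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: associated}]
Consider the pairs $(v,x)$ in which $v$ is a vertex of the cell $x$. (These are the sites of the truncated square lattice, which also underlies the lower bound in~\cite{KS}.) Let each pair be active independently with probability $\sqrt{0.506}$, and open a side $uv$ of $x$ if both $(u,x)$ and $(v,x)$ are active. This model is $1$-independent and has edge probability $0.506$. It is positively associated by Theorem~\ref{theorem: Harris}(ii).

For each vertex $v$ with no active pair, activate one of its two pairs, chosen uniformly and independently. This can only add open edges. Afterwards both pairs at a vertex are active with probability $0.506$, and the other two possibilities are equally likely. The new model is therefore $\mu_{0.506}$, so the original model does not percolate.
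\end{proof}

\section{An interpolation}\label{section: interpolation}
Fix $n\geq 3$. Call the cell $[0,1]^2$ the \emph{root}, and let $o$ be its centre. A cell is \emph{remote} if it is not contained in $[-n,n]^2$, and \emph{ordinary} if it is neither remote nor the root. A vertex is \emph{free} if both of its cells are ordinary.

A \emph{configuration} assigns a state, as in Construction~\ref{construction: main}, to each vertex in $[-n-1,n+1]^2$, and declares each ordinary cell to be \emph{filled} or \emph{unfilled}. The root and the remote cells are always filled. Given $s\in[0.5,0.506]$ and $\lambda\in[0,1]$, we make all of these choices independently, as follows.
\begin{itemize}
\item A free vertex is double with probability $s$, and any other vertex is double with probability $1/2$. In each case the two remaining states are equally likely.
\item An ordinary cell is unfilled with probability $\lambda$.
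\end{itemize}

The \emph{graph} of a configuration has as its nodes the lattice vertices in $[-n-1,n+1]^2$ and the centres of the cells. Its edges are the open lattice edges, together with a \emph{spoke} from the centre of each filled cell to each vertex using that cell. Every edge of this graph belongs to exactly one cell.

An \emph{escape path} is a path in this graph from $o$ to the centre of a remote cell. Let $A$ be the event that an escape path exists, and put $\theta_n(s,\lambda):=\Pb(A)$. This is a polynomial in $s$ and $\lambda$. Note that $A$ is preserved by enlarging the state of a vertex and by filling a cell.

\begin{lemma}\label{lemma: differential}
For all $s\in[0.5,0.506]$ and $\lambda\in[0,1]$,
\[\frac{\partial\theta_n}{\partial s}\leq(153+17\lambda)\left(-\frac{\partial\theta_n}{\partial\lambda}\right).\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theorem: nonpercolation}, assuming Lemma~\ref{lemma: differential}]
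Set
\[s(\lambda):=\frac12+\frac{13\lambda-\lambda^2}{2000}.\]
This increases from $0.5$ to $0.506$ on $[0,1]$, and
\[s'(\lambda)(153+17\lambda)=\frac{1989-85\lambda-34\lambda^2}{2000}<1.\]
Since $\partial\theta_n/\partial\lambda\leq 0$, the lemma shows that $\theta_n(s(\lambda),\lambda)$ is non-increasing in $\lambda$.

When every cell is filled, $A$ says exactly that the double vertices contain a path in $\LL$ from the root to a remote cell. Hence, by Theorem~\ref{theorem: Harris}(i),
\begin{equation}\label{eq: decay}
\theta_n(0.506,1)\leq\theta_n(0.5,0)\longrightarrow 0\qquad\text{as }n\to\infty.
\end{equation}

It remains to deal with the vertices that are not free. Let $B_n$ be the event that there is a lattice path from a vertex of the root to a vertex of a remote cell, each of whose interior vertices is free and uses the cell or cells containing its two path edges. This event depends only on the free vertices, so it has the same probability under $\mu_{0.506}$ as in the present model with $s=0.506$.

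Condition on states of the free vertices for which $B_n$ holds, and fix such a path. Its two ends are both double with probability $1/4$, in which case $A$ holds. Thus $\mu_{0.506}(B_n)\leq 4\theta_n(0.506,1)$.

Any infinite open path starting at a vertex of the root contains a path witnessing $B_n$: stop at its first vertex on a remote cell, and start from its last earlier vertex on the root. By~\eqref{eq: decay}, almost surely no vertex of the root lies in an infinite component of $\mu_{0.506}$. The same holds for every cell, since the model is invariant under the translations that preserve the checkerboard.
\end{proof}

\section{Comparing pivotal events}\label{section: pivotal}
Fix $n$, $s$ and $\lambda$ as in Lemma~\ref{lemma: differential}. Relative to a cell $x$, we call a vertex of $x$ \emph{inward} if it uses only $x$, and \emph{outward} if it uses only its other cell.

Let $v$ be a free vertex of $x$. The pair $(v,x)$ is \emph{pivotal} if $A$ holds when $v$ is made double and fails when $v$ is made outward. An ordinary cell is \emph{pivotal} if $A$ holds when it is filled and fails when it is unfilled. Differentiating the product measure gives
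\begin{equation}\label{eq: Russo}
\frac{\partial\theta_n}{\partial s}=\frac12\sum_{(v,x)}\Pb\bigl((v,x)\text{ is pivotal}\bigr),
\qquad
-\frac{\partial\theta_n}{\partial\lambda}=I:=\sum_{x\text{ ordinary}}\Pb(x\text{ is pivotal}).
\end{equation}

A pivotal pair $(v,x)$ is \emph{regular} if $A$ fails after $v$ and all the inward vertices of $x$ are made outward. Otherwise it is \emph{exceptional}. Neither property depends on the state of $v$. We bound the two contributions to~\eqref{eq: Russo} separately.

\subsection{Exceptional pairs}
\begin{lemma}\label{lemma: exceptional}
$\displaystyle\sum_{(v,x)}\Pb\bigl((v,x)\text{ is exceptional}\bigr)\leq 34\lambda I$.
\end{lemma}

\begin{proof}
Let $\omega$ be a configuration in which $(v,x)$ is exceptional and $v$ is outward, so that $A$ fails. Making $v$ double creates an escape path, which must use an edge of $x$. The start of its first edge in $x$ and the end of its last edge in $x$ are distinct double vertices. Hence some vertex of $x$ is double in $\omega$.

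Starting from $\omega$, switch the inward vertices of $x$ to outward one at a time, in a fixed order. At the end $A$ holds. Let $w$ be the vertex whose switch first makes $A$ hold, let $\rho$ be the configuration just before that switch, and let $y$ be the other cell of $w$. Inward and outward states are equally likely, so $\Pb(\rho)=\Pb(\omega)$.

The new escape path passes through $w$ along two edges of $y$, and its other edges are all present in $\rho$. Each of the two neighbours of $w$ on the path is either the centre of $y$ or a vertex using $y$. If $y$ is filled, these two neighbours are connected without $w$. As $A$ fails in $\rho$, it follows that $y$ is an ordinary cell which is unfilled and pivotal in $\rho$. It also follows that at least two vertices use $y$ in $\rho$.

We claim that each pair $(\rho,y)$ arises from at most $8$ triples $(\omega,v,x)$. The vertex $w$ does not use $y$ in $\rho$, so there are at most two choices for $w$, and $w$ determines $x$. Of the other three vertices of $x$, at least one is double, which leaves at most two choices for $v$. Finally, at most one further vertex can have been switched, which leaves at most two choices for $\omega$. This proves the claim.

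A free vertex is outward with probability $(1-s)/2\geq 0.247$. Moreover, whether a cell is pivotal is independent of whether it is filled. Therefore
\[\sum_{(v,x)}\Pb\bigl((v,x)\text{ is exceptional}\bigr)\leq\frac{8}{0.247}\sum_y\Pb(y\text{ is pivotal and unfilled})\leq 34\lambda I.\qedhere\]
\end{proof}

\subsection{Backgrounds and planarity}
For the next three subsections we fix an ordinary cell $x$. A \emph{background} specifies all of a configuration except the states of the four vertices of $x$ and whether $x$ is filled.

Given a background, make all four vertices of $x$ outward. In the resulting graph, colour a node \emph{red} if it is connected to $o$, and \emph{blue} if it is connected to the centre of a remote cell. The background is \emph{live} if no node has both colours and $x$ has both a red vertex and a blue vertex.

For a live background $\beta$, let $m(\beta)$ be the number of diagonals of $x$ with one red end and one blue end. We call $\beta$ \emph{straight} if $m(\beta)\geq 1$ and \emph{bent} otherwise. For backgrounds that are not live we set $m(\beta)=0$.

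A cell is \emph{reddish} if it is the root or is used by a red vertex. It is \emph{bluish} if it is remote or is used by a blue vertex. The cell $x$ is neither, while other cells may be both. Call a cell \emph{solid} if it is filled or contains an edge of the graph. All the vertices using a solid cell lie in one component, since each vertex of a square lies on, or is adjacent to an end of, any given side. Consequently,
\begin{equation}\label{eq: solid}
\text{in a live background, no solid cell is both reddish and bluish.}
\end{equation}

In $\LL$, the cell $x$ is surrounded by eight cells, namely its four neighbours and four corner cells.

\begin{lemma}\label{lemma: planar}
In a live background there are no four distinct cells $z_1,z_2,z_3,z_4$, in this cyclic order among the eight cells surrounding $x$, such that $z_1,z_3$ are reddish and $z_2,z_4$ are bluish.
\end{lemma}

\begin{proof}
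Let $z$ be a reddish cell other than the root. Follow a path from $o$ to a vertex using $z$, list the cells containing its edges, and append $z$. After deleting consecutive repetitions, we obtain a walk in $\LL$ from the root to $z$ in which every cell other than $z$ is solid and reddish. Similarly, every bluish cell $z$ is joined to a remote cell by a walk in which every cell other than $z$ is solid and bluish.

Suppose that $z_1,\dots,z_4$ exist. Then $\LL$ contains a path from $z_1$ to $z_3$ whose interior cells are solid and reddish. Join both ends to the centre of $x$ by straight segments, to obtain a Jordan curve $\Gamma$. No remote cell is reddish, so $\Gamma$ lies in $[-n,n]^2$, and the centres of all remote cells lie outside $\Gamma$.

By~\eqref{eq: solid}, neither $z_2$ nor $z_4$ is on $\Gamma$. The segments from $x$ to $z_2$ and to $z_4$ leave $x$ on opposite sides of $\Gamma$ and do not meet it again. So one of these two cells has its centre inside $\Gamma$. But by~\eqref{eq: solid} again, its walk to a remote cell avoids $\Gamma$, a contradiction.
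\end{proof}

\subsection{Repairing bent backgrounds}
We name the cells surrounding $x$ by compass points in $\LL$, so that the neighbours of $x$ are $N,E,S,W$ and the corner cells are $NE,SE,SW,NW$. Let $v_N,v_E,v_S,v_W$ be the vertices that $x$ shares with its neighbours. This labelling may be rotated or reflected as needed.

\begin{definition}[Repairs]
Suppose that, in a bent background, $v_N$ is red, $v_E$ is blue, $v_W$ is uncoloured, and neither $NW$ nor $W$ is bluish. The \emph{red repair at $NW$} makes double the two vertices that $NW$ shares with $N$ and with $W$. Red repairs at the other corners are defined by symmetry, and \emph{blue repairs} are defined by exchanging the colours.
\end{definition}

\begin{lemma}\label{lemma: repair}
\leavevmode
\begin{enumerate}
\item[(i)] Every repair produces a straight background.
\item[(ii)] In a bent background, either $x$ has exactly two coloured vertices and there is at least one repair, or $x$ has exactly three coloured vertices and there are two repairs.
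\item[(iii)] All the repairs that produce a given background have the same colour and take place at the same corner.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider a red repair at $NW$. The vertex $v_N$ is red and outward, so it is incident with an edge of $N$. Thus $N$ is solid and reddish, and hence not bluish.

The repair adds edges only in the cells $N$, $NW$ and $W$, none of which is bluish. Each of the two altered vertices already used one of these cells. So no new edge meets a blue node, the set of blue nodes is unchanged, and in particular $o$ is not blue.

After the repair, the two altered vertices are the interior of an open lattice path of length three from $v_N$ to $v_W$. Hence $v_W$ is now red, while $v_E$ is still blue. The argument for blue repairs is the same, with the set of red nodes unchanged.

(ii) We may assume that $v_N$ is red and $v_E$ is blue. As the background is bent, $v_S$ is not blue and $v_W$ is not red. We apply Lemma~\ref{lemma: planar} with $z_1=N$ and $z_2=E$.

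\textbf{Case 1: $v_S$ and $v_W$ are uncoloured.} Either neither of $SE,S$ is reddish, or neither of $W,NW$ is bluish. So there is a blue repair at $SE$ or a red repair at $NW$.

\textbf{Case 2: $v_W$ is blue.} Then none of $SE,S,SW$ is reddish. Thus $v_S$ is uncoloured, and there are blue repairs at both $SE$ and $SW$.

\textbf{Case 3: $v_S$ is red.} Then none of $SW,W,NW$ is bluish. Thus $v_W$ is uncoloured, and there are red repairs at both $SW$ and $NW$.

(iii) After a red repair, $x$ has exactly one blue vertex and at least two red ones. After a blue repair the reverse holds. So the resulting background $\gamma$ determines the colour of the repair. Suppose that this is red, and that the blue vertex is $v_E$. Then the repair took place at $NW$ or at $SW$, and $v_W$ was uncoloured beforehand.

Suppose that $\gamma$ arises both from $\beta_1$ by a repair at $NW$ and from $\beta_2$ by a repair at $SW$. Let $U_1$ and $U_2$ be the corresponding pairs of altered vertices, which are disjoint. In the graph of $\gamma$, each set $U_i\cup\{v_W\}$ induces a connected subgraph.

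Follow a path from $o$ to $v_W$ in this graph until it first meets $U_1\cup U_2\cup\{v_W\}$. By symmetry we may assume that it arrives in $U_1\cup\{v_W\}$. We can then continue to $v_W$ without visiting $U_2$. The resulting path is present in $\beta_2$, in which $v_W$ is uncoloured. This is a contradiction.
\end{proof}

\subsection{Regular pairs}
\begin{lemma}\label{lemma: regular}
$\displaystyle\sum_v\Pb\bigl((v,x)\text{ is regular}\bigr)\leq 306\,\Pb(x\text{ is pivotal})$.
\end{lemma}

\begin{proof}
Call a set of vertices of $x$ \emph{mixed} if it contains a red vertex and a blue vertex. Suppose that $(v,x)$ is regular, and let $H$ be the set of double vertices of $x$ other than $v$. Let $\omega^*$ be the configuration obtained by making every vertex of $x$ outside $H$ outward. Then $A$ fails in $\omega^*$, and so no node is both red and blue.

In the original configuration, making $v$ double gives an escape path. Its edges outside $x$ remain present when all four vertices of $x$ are made outward. So the path uses an edge of $x$, its first such edge starts at a red double vertex, and its last such edge ends at a blue double vertex. Hence the background is live and $H\cup\{v\}$ is mixed.

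If $H$ itself is mixed, then it cannot induce a connected subgraph of the boundary of $x$, as $A$ fails in $\omega^*$. Thus one of the following holds:
\begin{enumerate}
\item[(a)] $H\cup\{v\}$ is mixed and $H$ is not;
\item[(b)] $H$ is mixed and consists of the two ends of a diagonal of $x$.
\end{enumerate}

For a live background $\beta$, let $K(\beta)$ be the number of pairs $(v,H)$ that satisfy (a) or (b), where $v$ is a vertex of $x$ and $H$ is a subset of the other three. Set $K(\beta)=0$ for all other backgrounds. Given the background and $v$, each value of $H$ has probability at most $0.506^3$. Therefore
\begin{equation}\label{eq: regular K}
\sum_v\Pb\bigl((v,x)\text{ is regular}\bigr)\leq 0.506^3\,\Ex K.
\end{equation}

If $\beta$ is live and $x$ has $a$ red and $b$ blue vertices, then
\[K(\beta)=2^{4-a-b}\bigl(a(2^b-1)+b(2^a-1)\bigr)+2m(\beta).\]
The first term is symmetric in $a$ and $b$, and takes the following values.
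\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
$(a,b)$ & $(1,1)$ & $(2,1)$ & $(3,1)$ & $(2,2)$\\
\hline
first term & $8$ & $10$ & $10$ & $12$\\
\hline
\end{tabular}
\end{center}
A straight background with $a=b=2$ has $m=2$. It follows that $K(\beta)\leq 12m(\beta)$ for every straight $\beta$. For bent $\beta$, Lemma~\ref{lemma: repair}(ii) shows that $K(\beta)\leq 8r(\beta)$, where $r(\beta)$ is the number of repairs of $\beta$.

By Lemma~\ref{lemma: repair}(iii), the backgrounds that can be repaired to a given straight background $\gamma$ agree with $\gamma$ outside one fixed pair of vertices. These two vertices are both double in $\gamma$, and are not both double before the repair. Every vertex is double with probability at least $1/2$, so these backgrounds have total probability at most $3\Pb(\gamma)$. Hence
\[\sum_{\beta\text{ bent}}\Pb(\beta)r(\beta)\leq 3\sum_{\gamma\text{ straight}}\Pb(\gamma)\leq 3\,\Ex m,\]
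and so
\begin{equation}\label{eq: K m}
\Ex K\leq 12\,\Ex m+24\,\Ex m=36\,\Ex m.
\end{equation}

Finally, take a straight background and a diagonal of $x$ with one red end and one blue end. If both ends are double and the other two vertices of $x$ are outward, then $x$ is pivotal. These events are disjoint for the two diagonals, so
\begin{equation}\label{eq: m pivotal}
\Pb(x\text{ is pivotal})\geq 0.5^2\cdot 0.247^2\,\Ex m.
\end{equation}
The lemma follows from~\eqref{eq: regular K}, \eqref{eq: K m} and~\eqref{eq: m pivotal}, since
\[\frac{36\cdot 0.506^3}{0.5^2\cdot 0.247^2}=305.78\ldots<306.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma: differential}]
Sum Lemma~\ref{lemma: regular} over the ordinary cells and add Lemma~\ref{lemma: exceptional}. By~\eqref{eq: Russo},
\[\frac{\partial\theta_n}{\partial s}\leq\frac12\bigl(306I+34\lambda I\bigr)=(153+17\lambda)\left(-\frac{\partial\theta_n}{\partial\lambda}\right).\qedhere\]
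\end{proof}

\section{Further open problems}\label{section: open}
The proved bounds for Problem~\ref{problem: main} now read $0.567<\pmax(\Z^2)\leq 0.8457$. A natural next step would be to prove the bound $0.5921$ mentioned in Remark~\ref{remark: scope}. We add two questions about Construction~\ref{construction: main}.

\subsection{The critical point of the construction}
We have not optimised the constants in Lemma~\ref{lemma: differential}. For instance, a bent background with two coloured vertices may admit two repairs, and we count only one.

\begin{question}
What is the supremum of the $s$ for which $\mu_s$ does not percolate?
\end{question}

\subsection{Unequal weights}
Suppose that the vertices in the two bipartition classes of $\Z^2$ are double with probabilities $s_1$ and $s_2$ respectively. Every edge is then open with probability $(1+s_1)(1+s_2)/4$. For fixed $s_1+s_2$ this is largest when $s_1=s_2$. However, unequal weights can make it more likely that a cell is used only by the two ends of a diagonal, which is the effect exploited above.

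\begin{question}
Do unequal weights give a better lower bound on $\pmax(\Z^2)$ than equal weights?
\end{question}

\end{document}
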